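\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{corollary}[lemma]{{\sc Corollary}}
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}
\newtheorem{remark}[lemma]{{\sc Remark}}
\numberwithin{equation}{section}
\def\BC{{\mathbb{C}}}
\def\BZ{{\mathbb{Z}}}
\def\Gg{{\mathfrak{g}}}
\def\Gm{{\mathfrak{m}}}
\def\Gs{{\mathfrak{s}}}
\def\Gt{{\mathfrak{t}}}
\def\Gu{{\mathfrak{u}}}
\def\CD{{\mathcal D}}
\def\CE{{\mathcal E}}
\def\CF{{\mathcal F}}
\def\CN{{\mathcal N}}
\def\CO{{\mathcal O}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Azumaya loci of quantum character varieties]
{Azumaya loci and simple modules of quantum character varieties at roots of 1}
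\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B37, 16H05, 14M35, 57K31}
\begin{abstract}
Let $G$ be a simply-connected simple algebraic group of rank at least two.
At a root of 1, the quantized $G$-character variety of a closed surface of genus at least two is an algebra which is finite over the classical character variety.
We prove that it is Azumaya at a local system if and only if the automorphism group of the local system is the center of $G$.
Whenever the identity component of this automorphism group is a torus, we classify the simple modules and compute their dimensions.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to determine the Azumaya locus of the quantized character variety of a closed surface at a root of 1, for simple groups of higher rank.
We also describe the simple modules on a large part of its complement.

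Let $G$ be a simply-connected simple algebraic group over $\BC$ of rank $r\geqq2$, with center $Z$ and maximal torus $T$.
Write $\Delta$, $Q$, $\Lambda$ for the set of roots, the root lattice and the weight lattice.
Fix a primitive $\ell$-th root $\zeta$ of 1, where $\ell>1$ satisfies
\begin{itemize}
\item[(a)] $\ell$ is odd and prime to $|\Lambda/Q|$,
\item[(b)] $\ell$ is prime to 3 if $G$ is of exceptional type, and to 5 if $G$ is of type $E_8$.
\end{itemize}
For $g\geqq2$ set
\[
\mu:G^{2g}\to G,\qquad \mu(a_1,b_1,\dots,a_g,b_g)=[a_1,b_1]\cdots[a_g,b_g],
\]
and let $R=\mu^{-1}(1)$.
Then $X=R/\!/G$ is the character variety of the closed oriented surface of genus $g$.
For $x\in X$ we denote by $S_x$ the stabilizer of a point in the closed orbit over $x$.
We call $x$ {\em good} if $S_x=Z$.

The variety $G^{2g}$ is quantized by an algebra $\CD$, which is a braided tensor product of $g$ copies of a ring of differential operators on the quantum group (\cite{AGS}, \cite{BBJ}).
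Its Hamiltonian reduction with respect to Lusztig's quantum group at $\zeta$ is the quantized character variety $A$ (see Section \ref{subsec:red}).
This is a finite $\BC[X]$-algebra, so its simple modules are those of the finite-dimensional algebras $A_x=A/\Gm_xA$ for $x\in X$.
Set
\[
d=\ell^{(g-1)\dim G}.
\]
The Azumaya locus is the set of $x$ such that $A_x\cong\Mat_d(\BC)$.

The problem of describing these algebras goes back to Bonahon-Wong \cite{BW}, who studied the Kauffman bracket skein algebra, that is, the case of $SL_2$.
Frohman, Kania-Bartoszynska and L\^e \cite{FKL} proved that this algebra is generically Azumaya, and L\^e-Yu \cite{LY} conjectured that its Azumaya locus is the smooth locus.
For further results in rank one see \cite{FKL2}, \cite{KK}, \cite{Yu} and Remark \ref{rem:rank1} below.
For general $G$, Ganev-Jordan-Safronov \cite{GJS} proved that $A$ is Azumaya at every good point.
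More recently Baseilhac-Faitg-Roche \cite{BFR} computed the centers and the PI degrees of $\CD$, of its analogues for punctured surfaces, and of their invariants under the small quantum group.
To our knowledge the algebras $A_x$ have not been described at any non-good point in higher rank, and it was not known whether the theorem of \cite{GJS} is sharp.
We show that it is.

\begin{theorem}\label{thm:A}
For $x\in X$ we have $A_x\cong\Mat_d(\BC)$ if and only if $x$ is good.
\end{theorem}

For $G=SL_n$ this says that the Azumaya locus consists of the irreducible local systems.
In other types an irreducible local system need not be good, and then $A$ fails to be Azumaya there.

To state the second result, set
\begin{equation}\label{eq:chi}
\chi(t)=\ell^r\prod_{\alpha\in\Delta}\bigl(1+t^\alpha+\cdots+t^{(\ell-1)\alpha}\bigr)\qquad(t\in T).
\end{equation}
We will see that there is a $G$-module $E$ of dimension $d$ with character
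\begin{equation}\label{eq:Theta}
\Theta(s)=\sum_{t\in T,\ t^\ell=s}\chi(t)^{g-1}\qquad(s\in T).
\end{equation}

\begin{theorem}\label{thm:B}
Assume that the identity component of $S_x$ is a torus, possibly trivial.
Then
\[
A_x/\rad A_x\cong\End_{S_x}(E).
\]
Hence the simple $A_x$-modules correspond bijectively to the irreducible representations $L$ of $S_x$ occurring in $E$, and the module attached to $L$ has dimension $\dim\Hom_{S_x}(L,E)$.
\end{theorem}

This covers all irreducible local systems, and all multiplicity-free ones if $G=SL_n$.
Explicit formulas for these two cases are given in Section \ref{subsec:ex}.
When the identity component of $S_x$ is not abelian, Theorem \ref{thm:A} still applies, but we do not classify the simple modules.

Our method starts from an idea of Tanisaki \cite{T}.
He identified the Frobenius center of the ring of differential operators on a quantum group with the Poisson variety $G\times K$ attached to the Manin triple $(G\times G,\Delta G,K)$, found where the Poisson tensor is non-degenerate, and carried out Hamiltonian reduction there.
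Non-degeneracy is the source of the Azumaya property in \cite{T2} and in \cite{GJS}.
These reductions concern locally free actions, whereas we have to allow stabilizers.
The image of the differential of the moment map is the annihilator of the Lie algebra of the stabilizer.
If this Lie algebra is toral, the image still contains all the root directions of $K$.
Since $\CD$ is Azumaya along $R$, its simple modules can be deformed in these directions.
We show that this forces them to be projective over the small quantum group.
Consequently the reduction by the small quantum group remains Azumaya, even at singular points of $R$.
We then compute the action of the stabilizer on its fiber by moving to a point at which the surface splits into handles.

The paper is arranged as follows.
Section 2 contains the geometry of $R$ that we need.
In Section 3 we collect known facts on quantum groups at roots of 1 and define $A$ and $E$.
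The theorems are proved in Section 4.

\section{Representation varieties}
\subsection{Centralizers}\label{subsec:cent}
Let $\Gg$, $\Gt$ be the Lie algebras of $G$, $T$.
For a commutative group $\Gamma$ we denote by $\Gamma[\ell]$ its $\ell$-torsion subgroup.
The identity component of an algebraic group $\Gamma$ is denoted by $\Gamma^\circ$.

Let $s\in T$.
Its centralizer $H=Z_G(s)$ is connected and reductive, with root system $\Delta_H=\{\alpha\in\Delta\mid s^\alpha=1\}$.
Let
\[
C=\{t\in T\mid t^\alpha=1\ (\alpha\in\Delta_H)\}
\]
be the center of $H$, and set $\tilde C=\{t\in T\mid t^\ell\in C\}$.
Note that $s\in C$.

\begin{lemma}\label{lem:C}
\begin{itemize}
\item[(i)] The order of $C/C^\circ$ is prime to $\ell$.
Hence $\tilde C=C\cdot T[\ell]$ and $C\cap T[\ell]=C^\circ[\ell]$.
\item[(ii)] The function $\chi$ vanishes on $\tilde C\setminus C$.
\item[(iii)] Any two commuting semisimple elements $a,b\in H$ lie in a torus of $G$ containing $C^\circ$.
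\end{itemize}
\end{lemma}
\begin{proof}
(i) The group $C/C^\circ$ is dual to the torsion subgroup of $\Lambda/\BZ\Delta_H$.
Since $\Delta_H$ is a closed subsystem, $Q/\BZ\Delta_H$ has torsion only at bad primes (\cite[I, \S4]{SS}).
Now use (a) and (b).

(ii) For $t\in\tilde C\setminus C$ there is $\alpha\in\Delta_H$ with $t^\alpha\ne1$ and $t^{\ell\alpha}=1$.
The corresponding factor in \eqref{eq:chi} is zero.

(iii) The Levi subgroup $L=Z_G(C^\circ)$ contains $H$ and has simply-connected derived group.
Hence $Z_L(a)$ is connected, by Steinberg's theorem.
A maximal torus of $Z_L(a)$ containing $b$ also contains the center of $Z_L(a)$, and therefore $a$ and $C^\circ$.
\end{proof}

\subsection{The moment map}
We will occasionally allow $g=1$, and we write $R^{(g)}$ for $R$ when the genus has to be shown.
For $\rho\in R$ let $\Gs_\rho\subset\Gg$ be the Lie algebra of its stabilizer.
The following is the Hamiltonian property of $\mu$, and holds for all $g\geqq1$.

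\begin{proposition}[Goldman \cite{Gol}]\label{prop:dmu}
For $\rho\in R$ the image of $d\mu_\rho$ is the orthogonal complement of $\Gs_\rho$ with respect to the Killing form.
\end{proposition}

In the rest of this section $g\geqq2$.

\begin{proposition}[Li \cite{Li}; see also \cite{LS}]\label{prop:Li}
Let $H'$ be a simply-connected semisimple group with center $Z'$.
For $z\in Z'$ let $Y_z\subset H'^{\,2g}$ be the fiber over $z$ of the product of commutators.
Then $Y_z/Z'^{\,2g}$ is irreducible, and $Y_1$ is irreducible.
\end{proposition}

In particular $R$ is irreducible.
It contains points $(a_1,1,a_2,1,\dots,1)$ such that $a_1,a_2$ generate a Zariski dense subgroup of $G$.
These give good points of $X$, and $\mu$ is smooth at them.
So the scheme $\mu^{-1}(1)$ is a generically reduced local complete intersection, and hence is reduced.
Thus $R$ and $X$ are integral, and the good points form a dense open subset of $X$.

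Let $H$ be as in Section \ref{subsec:cent}.
We say that $(a_1,b_1,\dots,a_g,b_g)\in H^{2g}$ is {\em split} if $a_i,b_i$ are commuting semisimple elements for each $i$, if $a_1,b_1\in T$, and if $Z_G(a_1)=T$.

\begin{lemma}\label{lem:split}
Every irreducible component of $R\cap H^{2g}$ contains a split point.
\end{lemma}
\begin{proof}
Let $H'$ be the simply-connected cover of $[H,H]$, and let $p:H'\times C^\circ\to H$ be the natural isogeny.
Let $T'$ be the maximal torus of $H'$ such that $p(T'\times C^\circ)=T$.
Any irreducible component of $R\cap H^{2g}$ is the image of $Y'\times(C^\circ)^{2g}$, where $Y'$ is an irreducible component of $Y_z$ for some $z\in\Ker(H'\to H)$.

Every element of a compact connected semisimple group is a commutator (\cite{Goto}).
So $z=[a,b]$ for some semisimple $a,b\in H'$.
The irreducible set
\[
\{(t,1,a,b,1,\dots,1)\mid t\in T'\}
\]
lies in some irreducible component of $Y_z$.
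By Proposition \ref{prop:Li} the group $Z'^{\,2g}$ permutes these components transitively.
Hence $Y'$ contains a translate of this set by $Z'^{\,2g}$.
Multiply the first coordinate of this translate by $C^\circ$ and apply $p$.
The resulting points consist of commuting semisimple pairs, their second coordinate lies in $T$, and their first coordinate runs over all of $T$.
It remains to take the first coordinate regular.
\end{proof}

\subsection{Rigidity}
We record a form of the rigidity of representations of reductive groups.

\begin{lemma}\label{lem:rigid}
Let $\CE$ be an Azumaya algebra on a connected variety $Y$.
Let $\Gamma$ be a diagonalizable group acting rationally on $\CE$ by $\CO_Y$-algebra automorphisms.
Assume that the action of a finite subgroup $F\subset\Gamma$ is given by conjugation through a homomorphism $j:F\to H^0(Y,\CE)^\times$.
Then the isomorphism class of the fiber $\CE_y$, together with its $\Gamma$-action and the map $j_y:F\to\CE_y^\times$, does not depend on $y\in Y$.
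\end{lemma}
\begin{proof}
Trivialize $\CE$ on a small contractible open set in the classical topology.
The action becomes a continuous family of homomorphisms $\Gamma\to PGL_n$.
Pulling back the covering $SL_n\to PGL_n$, we obtain a continuous family of linear representations $\sigma_y$ of one finite central extension $\hat\Gamma$ of $\Gamma$.
The multiplicities in $\sigma_y$ are integers given by integrals of its character over a maximal compact subgroup.
Hence the $\sigma_y$ are all isomorphic.
If $\hat f\in\hat\Gamma$ lifts $f\in F$, then $j_y(f)\sigma_y(\hat f)^{-1}$ is a scalar of bounded finite order, so it does not depend on $y$.
The isomorphism class in question is therefore locally constant.
\end{proof}

\section{Quantized algebras at roots of 1}
\subsection{Quantized enveloping algebras}
We refer to \cite{DK}, \cite{DP}, \cite{Lus}, \cite{T} for the following facts.
Fractional powers of $\zeta$ with denominator $|\Lambda/Q|$ are taken among the $\ell$-th roots of 1.

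Let $U_\zeta$ be the De Concini-Kac algebra, with root vectors $E_\beta,F_\beta$ and with $K_\lambda$ for $\lambda\in\Lambda$.
Denote by $x_1,\dots,x_m$, where $m=|\Delta|$, the elements $E_\beta^\ell$, $F_\beta^\ell$.
The central subalgebra
\[
\BC[x_1,\dots,x_m]\otimes\BC[K_\lambda^\ell\mid\lambda\in\Lambda]
\]
is the coordinate algebra of the group $K$ in the Manin triple $(G\times G,\Delta G,K)$.
The algebra $U_\zeta$ is free over it of rank $\ell^{\dim G}$.
The fiber at $1\in K$ is the small quantum group $\Gu$.
We denote its counit by $\varepsilon$ and set $\Gu^+=\Ker\varepsilon$.

Let $U^L$ be Lusztig's quantum group at $\zeta$, in which we impose $K_\lambda^\ell=1$.
All $U^L$-modules are assumed to be integrable of type 1.
The algebra $\Gu$ is a normal Hopf subalgebra of $U^L$.
The $U^L$-modules on which $\Gu$ acts trivially are the Frobenius twists of rational $G$-modules.
The torus $T$ acts on any $U^L$-module through the weight decomposition.
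On the Frobenius twist of a $G$-module, $t\in T$ acts in this way as the element $t^\ell$ of $G$.
The elements $K_\lambda$ form a subgroup of $\Gu^\times$ which acts as $T[\ell]$, and we identify these two groups.
The braiding of $U^L$-modules is given by an $R$-matrix of weight zero in $\Gu\otimes\Gu$.
By \eqref{eq:chi} the character of the adjoint module $\Gu$ is $\chi$.

Let $\Gamma$ be a closed subgroup of $T$ containing $T[\ell]$.
A $\Gu\Gamma$-module is a finite-dimensional $\Gu$-module with a rational action of $\Gamma$ such that $t(hv)=(t\cdot h)(tv)$ for $t\in\Gamma$, $h\in\Gu$, and such that the two actions of $T[\ell]$ agree.
These modules form a braided tensor category.

\begin{lemma}\label{lem:u}
\begin{itemize}
\item[(i)] The only algebra homomorphism $\Gu\to\BC$ is $\varepsilon$.
\item[(ii)] Let $P$ be a $\Gu T$-module with character $\chi$ which is projective over $\Gu$.
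Let $V$ be a $\Gu\Gamma$-module with character $\phi$.
Then the trace of $t\in\Gamma$ on $(P\otimes V)^\Gu$ is $\sum_{k\in T[\ell]}\phi(tk)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Such a homomorphism kills the root vectors, so it sends $K_\alpha^2$ to 1 for each simple root $\alpha$.
By (a) these elements generate $T[\ell]$.

(ii) The $\Gu T$-module $P_0=\Gu\otimes_{\BC[T[\ell]]}\BC$ is projective, with character $\ell^{-r}\chi$.
Projective $\Gu T$-modules are determined by their characters, because the indecomposable ones have distinct highest weights (see \cite{APW}).
Since $\chi(t^{-1})=\chi(t)$, the dual $P^*$ is isomorphic to $P_0^{\oplus\ell^r}$.
Hence we have isomorphisms of $\Gamma$-modules
\[
(P\otimes V)^\Gu\cong\Hom_\Gu(P^*,V)\cong(V^{T[\ell]})^{\oplus\ell^r}.
\]
The formula follows by averaging over $T[\ell]$, which has order $\ell^r$.
\end{proof}

The Steinberg module $St$ is a $U^L$-module which is projective over $\Gu$.
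The module $P=(St\otimes St)^{\oplus\ell^r}$ has character $\chi$.
We define $E$ to be the $G$-module whose Frobenius twist is $(P^{\otimes g})^\Gu$.

\begin{lemma}\label{lem:E}
\begin{itemize}
\item[(i)] The module $E$ has character $\Theta$ and dimension $d$.
\item[(ii)] An element of $G$ which acts on $E$ by a scalar belongs to $Z$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The character is given by Lemma \ref{lem:u} (ii).
By Lemma \ref{lem:C} for $s=1$ we have $\Theta(1)=\chi(1)^{g-1}=d$.

(ii) By \eqref{eq:Theta}, $\nu$ is a weight of $E$ if and only if $t^{\ell\nu}$ occurs in $\chi^{g-1}$.
Since $r\geqq2$, there are roots $\alpha,\beta,\gamma$ with $\gamma=\alpha+\beta$.
From $\ell\gamma=(\ell-1)\gamma+\alpha+\beta$ we see that $\gamma$ is a weight of $E$.
So $E$ is a non-trivial module.
As $G$ is perfect, the elements acting by scalars form a proper normal subgroup of $G$, which must be central.
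\end{proof}

\subsection{Rings of differential operators}
Let $\CF$ be the reflection equation algebra at $\zeta$.
It is the quantized coordinate algebra of $G$, with the coadjoint action of $U^L$ and with the product twisted so that $\CF$ is a $U^L$-module algebra.
Its counit is a $U^L$-invariant algebra homomorphism $\CF\to\BC$, whose kernel we denote by $\CF^+$.
The following is known (\cite{DL}, \cite{VV}, \cite{BR}, \cite{GJS}).

\begin{proposition}\label{prop:F}
\begin{itemize}
\item[(i)] The Frobenius twist of $\BC[G]$, with the conjugation action, is a central subalgebra of $\CF$.
The algebra $\CF$ is projective over it of rank $\ell^{\dim G}$.
\item[(ii)] The Drinfeld map $\CF\to U_\zeta$ is a $T$-equivariant algebra homomorphism.
On $\BC[G]$ it is the pull-back along a morphism $\kappa:K\to G$ with $\kappa(1)=1$, which is an \'etale covering of the big cell.
It induces an isomorphism $\CF/\Gm_1\CF\cong\Gu$ of $U^L$-module algebras, where $\Gm_1\subset\BC[G]$ is the ideal of $1$.
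\end{itemize}
\end{proposition}

For $g\geqq1$ let $\CD=\CD^{(g)}$ be the moduli algebra of the genus $g$ surface with one boundary component (\cite{AGS}, \cite{BBJ}).
It is a $U^L$-module algebra, and $\CD^{(1)}$ is a version of the ring of differential operators considered in \cite{T}.
We use only the properties below.
Our conditions on $\ell$ guarantee that $\Gu$ is factorizable, as required in \cite{GJS}.
The generators of the surface group are chosen so that the boundary holonomy is $\mu$.

\begin{proposition}[Ganev-Jordan-Safronov \cite{GJS}]\label{prop:D}
\ \begin{itemize}
\item[(i)] The algebra $\CD^{(1)}$ contains two $U^L$-stable copies of $\CF$ such that the multiplication $\CF\otimes\CF\to\CD^{(1)}$ is bijective.
The algebra $\CD^{(g)}$ is the braided tensor product of $g$ copies of $\CD^{(1)}$.
\item[(ii)] The subspace $\BC[G]^{\otimes2g}=\BC[G^{2g}]$ is a central subalgebra of $\CD$.
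\item[(iii)] There is a homomorphism $\mu_\zeta:\CF\to\CD$ of $U^L$-module algebras which restricts to $\mu^*$ on $\BC[G]$.
Set $\overline\CD=\CD/\mu^*(\Gm_1)\CD$.
The induced map $j:\Gu\to\overline\CD$ satisfies
\begin{equation}\label{eq:inner}
h\cdot a=\sum_{(h)}j(h_{(0)})\,a\,j(Sh_{(1)})\qquad(h\in\Gu,\ a\in\overline\CD).
\end{equation}
\item[(iv)] The algebra $\CD$ is Azumaya, of degree $\ell^{g\dim G}$, over the inverse image of the big cell under $\mu$.
This is an open subset of $G^{2g}$ containing $R$.
\end{itemize}
\end{proposition}

In \eqref{eq:inner} the letter $S$ is the antipode, and $\sum_{(h)}h_{(0)}\otimes h_{(1)}$ is the coproduct of $h$.
The open set in (iv) is the open symplectic leaf of $G^{2g}$.
It plays the role of the non-degeneracy locus found in \cite[Section 2]{T}.

\subsection{Hamiltonian reduction}\label{subsec:red}
Set
\[
\CN=\CD/\CD\mu_\zeta(\CF^+)=\overline\CD/\overline\CD j(\Gu^+),\qquad
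B=\CN^\Gu,\qquad A=\CN^{U^L}.
\]
By \eqref{eq:inner} an element $h\in\Gu$ acts on $\CN$ as left multiplication by $j(h)$.
Hence $B$ is the quotient of the idealizer of $\overline\CD j(\Gu^+)$ by this left ideal.
It is a finite $\BC[R]$-algebra on which $G$ acts by automorphisms, compatibly with the action on $R$.
We have $A=B^G$, and so $A$ is a finite $\BC[X]$-algebra.
All weights of $\CD$ lie in $Q$, and $\ell$ is prime to $|\Lambda/Q|$.
Therefore $Z$ acts trivially on $B$.

\section{Simple modules arising from Hamiltonian reduction}
\subsection{The fibers of $\CD$}
In this subsection and in Proposition \ref{prop:proj} we allow $g=1$.
For $\rho\in R$ the fiber $\CD_\rho$ is a matrix algebra.
Let $V_\rho$ be its simple module, which has dimension $\ell^{g\dim G}$.
We regard $V_\rho$ as a $\Gu$-module through $j$.

Let $T[\ell]\subset\Gamma\subset T$ be a closed subgroup such that $t^\ell$ fixes $\rho$ for all $t\in\Gamma$.
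Then $\Gamma$ acts on the algebra $\CD_\rho$.
By a {\em $\Gamma$-structure} on $V_\rho$ we mean a rational representation $\Gamma\to GL(V_\rho)$ which induces this action by conjugation and agrees with $j$ on $T[\ell]$.
It makes $V_\rho$ a $\Gu\Gamma$-module, since $j$ preserves weights.

\begin{lemma}\label{lem:V}
\begin{itemize}
\item[(i)] The action $j$ is the only action of $\Gu$ on $V_\rho$ for which the map $\CD_\rho\otimes V_\rho\to V_\rho$ is $\Gu$-linear.
\item[(ii)] For $(1,1)\in R^{(1)}$ the module $V_{(1,1)}$ has a $T$-structure with character $\chi$.
\item[(iii)] Let $\rho=(\rho_1,\dots,\rho_g)$ with $\rho_i\in R^{(1)}$.
Then $V_\rho\cong V_{\rho_1}\otimes\cdots\otimes V_{\rho_g}$ as $\Gu$-modules, and the tensor product of $\Gamma$-structures is a $\Gamma$-structure.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The action $j$ has this property by \eqref{eq:inner}.
Let $j':\Gu\to\CD_\rho$ be another one, so that $j'(h)a=\sum(h_{(0)}\cdot a)j'(h_{(1)})$.
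By \eqref{eq:inner} we have $\sum j(Sh_{(0)})(h_{(1)}\cdot a)=a\,j(Sh)$.
Hence $\varphi(h)=\sum j(Sh_{(0)})j'(h_{(1)})$ commutes with every $a\in\CD_\rho$, and is a scalar.
It follows that $\varphi:\Gu\to\BC$ is multiplicative.
By Lemma \ref{lem:u} (i) we get $\varphi=\varepsilon$, that is, $j'=j$.

(ii) Induce the counit of the second copy of $\CF$ to $\CD^{(1)}$.
This gives a $U^L$-equivariant $\CD^{(1)}$-module whose underlying $U^L$-module is $\CF$.
Its quotient $\CF/\Gm_1\CF\cong\Gu$ is an equivariant $\CD_{(1,1)}$-module of dimension $\ell^{\dim G}$, so it is the simple module.
By (i) the action of $\Gu$ on it is $j$.

(iii) The algebra $\CD_\rho$ is the braided tensor product of the $\CD_{\rho_i}$.
It acts on $\bigotimes_iV_{\rho_i}$ by a morphism of $\Gu$-modules, which is a morphism of $\Gu\Gamma$-modules if $\Gamma$-structures are given.
This module is simple by its dimension, and (i) applies again.
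\end{proof}

\subsection{Projectivity}
The next lemma is a version of the weak lifting criterion of Auslander-Ding-Solberg \cite{ADS}.

\begin{lemma}\label{lem:lift}
Let $x$ be a central non-zero-divisor in a ring $U$.
Let $\tilde V$ be a $U$-module on which the kernel of $x$ equals $x\tilde V$, and set $V=\tilde V/x\tilde V$.
If $V$ has finite projective dimension over $U$, then it has finite projective dimension over $U/xU$.
\end{lemma}
\begin{proof}
Take a surjection $F\to\tilde V$ with $F$ free, and let $\Omega$ be the kernel of $F\to V$.
Multiplication by $x$ gives a map $V=F/\Omega\to\Omega/x\Omega$.
The composite $\Omega\to x\tilde V\cong V$ kills $x\Omega$ and induces a left inverse of this map.
So $V$ is a direct summand of $\Omega/x\Omega$.
Now $\Omega$ has a finite projective resolution over $U$, and $x$ is injective on $\Omega$.
Reducing the resolution modulo $x$ gives a finite projective resolution of $\Omega/x\Omega$ over $U/xU$.
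\end{proof}

\begin{proposition}\label{prop:proj}
Let $\rho\in R$.
If $\Gs_\rho\subset\Gt$, then $V_\rho$ is a projective $\Gu$-module.
\end{proposition}
\begin{proof}
Set
\[
U_i=U_\zeta/(x_1,\dots,x_i,\ K_\lambda^\ell-1\ (\lambda\in\Lambda))\qquad(0\leqq i\leqq m).
\]
Then $x_i$ is a central non-zero-divisor in $U_{i-1}$, and $U_m=\Gu$.
The De Concini-Kac filtration (\cite[\S1]{DK}, \cite[\S10]{DP}) descends to $U_0$.
The associated graded algebra is the skew group algebra of $\Lambda/\ell\Lambda$ over a quantum polynomial ring in $m$ variables.
Hence $U_0$ has finite global dimension.
(This filtration is used in a similar way in \cite{GK}.)

Fix $i$, and let $\BC[\epsilon]$ be the ring of dual numbers.
Let $v$ be the tangent vector of $K$ at $1$ given by the homomorphism
\[
\BC[K]\to\BC[\epsilon],\qquad x_i\mapsto\epsilon,\quad x_k\mapsto0\ \ (k\ne i),\quad K_\lambda^\ell\mapsto1.
\]
It has non-zero weight for $T$.
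By equivariance $d\kappa(v)$ lies in a root space of $\Gg$, and so it is orthogonal to $\Gs_\rho$.
By Proposition \ref{prop:dmu} there is a tangent vector $w$ of $G^{2g}$ at $\rho$ such that $d\mu(w)=d\kappa(v)$.

Since $\CD$ is Azumaya near $\rho$, its base change along $w$ is $\End_{\BC[\epsilon]}(\tilde V)$.
Here $\tilde V$ is a free $\BC[\epsilon]$-module with $\tilde V/\epsilon\tilde V=V_\rho$.
Through $\mu_\zeta$ it is a module over $\CF\otimes_{\BC[G]}\BC[\epsilon]$.
The Drinfeld map induces a homomorphism
\[
\CF\otimes_{\BC[G]}\BC[\epsilon]\to U_\zeta\otimes_{\BC[K]}\BC[\epsilon],
\]
where the base changes are along $d\kappa(v)$ and $v$.
Both sides are free over $\BC[\epsilon]$, and the map is bijective modulo $\epsilon$ by Proposition \ref{prop:F}.
So it is an isomorphism.
Thus $\tilde V$ is a $U_{i-1}$-module on which $x_i$ acts as $\epsilon$, and it reduces to the $\Gu$-module $V_\rho$.

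We can now apply Lemma \ref{lem:lift} for $i=1,\dots,m$ in turn.
It shows that $V_\rho$ has finite projective dimension over $\Gu$.
As $\Gu$ is self-injective, $V_\rho$ is projective.
\end{proof}

From now on $g\geqq2$.
Let $R^{\rm az}$ be the set of $\rho\in R$ such that $B$ is locally free at $\rho$ and the fiber $B_\rho$ has the form $\End(W_\rho)$ for a vector space $W_\rho$.
It is open and $G$-stable.
Since $R$ is irreducible, $\dim W_\rho$ is constant on $R^{\rm az}$.
We will see in Proposition \ref{prop:char} that it equals $d$.

\begin{proposition}\label{prop:B}
If $\Gs_\rho\subset\Gt$, then $\rho\in R^{\rm az}$, and the natural map $B_\rho\to\End(V_\rho^\Gu)$ is an isomorphism.
\end{proposition}
\begin{proof}
Let $\CO$ be the completed local ring of $R$ at $\rho$, and write $V=V_\rho$.
We have $\overline\CD\otimes_{\BC[R]}\CO=\End_\CO(\hat V)$, where $\hat V$ is a free $\CO$-module with special fiber $V$.
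Through $j$ it is a $\Gu\otimes\CO$-module.
By Proposition \ref{prop:proj} the identity of $V$ lifts to a $\Gu\otimes\CO$-linear map $V\otimes\CO\to\hat V$.
This is an isomorphism by Nakayama's lemma.

The left ideal of $\End(V)$ generated by $j(\Gu^+)$ consists of the maps vanishing on $V^\Gu$.
Hence $\CN\otimes_{\BC[R]}\CO\cong\Hom(V^\Gu,V)\otimes\CO$, with $\Gu$ acting on the target $V$.
Taking $\Gu$-invariants commutes with flat base change, so $B\otimes_{\BC[R]}\CO\cong\End(V^\Gu)\otimes\CO$.
\end{proof}

\subsection{The action of the stabilizer}
Let $s\in T$, and let $H$, $C$, $\tilde C$ be as in Section \ref{subsec:cent}.

\begin{lemma}\label{lem:handle}
Let $a,b\in H$ be commuting semisimple elements.
Then $V_{(a,b)}$ has a $\tilde C$-structure with character $\chi|_{\tilde C}$.
\end{lemma}
\begin{proof}
The group $\tilde C$ acts on the restriction of $\CD^{(1)}$ to $H^2$, and acts trivially on $H^2$ itself.
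This restriction is Azumaya on an open subset of $H^2$ containing $(1,1)$ and $(a,b)$.
That subset is connected, since $H^2$ is irreducible.
Apply Lemma \ref{lem:rigid} with $F=\{1\}$, together with Lemma \ref{lem:V} (ii).
We obtain a representation $\sigma:\tilde C\to GL(V_{(a,b)})$ with character $\chi|_{\tilde C}$ which induces the action on $\CD_{(a,b)}$.
On $T[\ell]$ we have $j=\theta\sigma$ for some character $\theta$ of $T[\ell]$.

We claim that $\theta$ is trivial on $C^\circ[\ell]$.
By Lemma \ref{lem:C} (iii) there is a torus $T_1$ containing $a$, $b$ and $C^\circ$.
Apply Lemma \ref{lem:rigid} to $\overline\CD{}^{(1)}$ on $T_1^2\subset R^{(1)}$, with $\Gamma=C^\circ$ and $F=C^\circ[\ell]$.
We obtain a representation $\sigma_0:C^\circ\to GL(V_{(a,b)})$ with character $\chi|_{C^\circ}$ which induces the action on $\CD_{(a,b)}$ and agrees with $j$ on $C^\circ[\ell]$.
Then $\sigma_0=\theta_0\sigma|_{C^\circ}$ for a character $\theta_0$ of the torus $C^\circ$, and $\theta_0\chi=\chi$ on $C^\circ$.
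Since $\BC[C^\circ]$ is a domain and $\chi(1)\ne0$, we get $\theta_0=1$.
This proves the claim.

By Lemma \ref{lem:C} (i) we can therefore extend $\theta$ to a character of $\tilde C$ which is trivial on $C$.
Then $\theta\sigma$ is a $\tilde C$-structure.
Its character is $\theta\chi$, which equals $\chi$ on $\tilde C$ by Lemma \ref{lem:C} (ii).
\end{proof}

\begin{proposition}\label{prop:char}
\begin{itemize}
\item[(i)] Every irreducible component of $R\cap H^{2g}$ meets $R^{\rm az}$.
\item[(ii)] Let $\rho\in R^{\rm az}\cap H^{2g}$.
Then the action of $C\subset G$ on $B_\rho$ is induced by a representation of $C$ on $W_\rho$ which is isomorphic to $E|_C$.
\end{itemize}
In particular, $\dim W_\rho=d$ for all $\rho\in R^{\rm az}$.
\end{proposition}
\begin{proof}
Let $Y$ be an irreducible component of $R\cap H^{2g}$.
By Lemma \ref{lem:split} it contains a split point $\rho=(\rho_1,\dots,\rho_g)$, where $\rho_i=(a_i,b_i)$.
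Since $Z_G(a_1)=T$, we have $\Gs_\rho\subset\Gs_{\rho_1}\subset\Gt$.
So Proposition \ref{prop:B} gives $\rho\in R^{\rm az}$ and $W_\rho=V_\rho^\Gu$.
This proves (i).

The set $Y\cap R^{\rm az}$ is connected.
By Lemma \ref{lem:rigid} it is enough to prove (ii) at the split point $\rho$.
By Proposition \ref{prop:proj} the module $P=V_{\rho_1}$ is projective over $\Gu$.
By Lemma \ref{lem:handle} for the centralizer $T$ of $a_1$, it has a $T$-structure with character $\chi$.
By the same lemma for $H$, each $V_{\rho_i}$ with $i\geqq2$ has a $\tilde C$-structure with character $\chi|_{\tilde C}$.
Lemma \ref{lem:V} (iii) now gives a $\tilde C$-structure on
\[
V_\rho=P\otimes(V_{\rho_2}\otimes\cdots\otimes V_{\rho_g}).
\]
By Lemma \ref{lem:u} (ii) the trace of $t\in\tilde C$ on $V_\rho^\Gu$ is
\[
\sum_{k\in T[\ell]}\chi(tk)^{g-1}=\Theta(t^\ell).
\]
The subgroup $T[\ell]$ acts trivially on $V_\rho^\Gu$.
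So the action of $\tilde C$ factors through the surjection $\tilde C\to C$, $t\mapsto t^\ell$.
As $t$ acts on $B$ in the same way as $t^\ell\in G$, this is the required representation of $C$.
For the last statement take $s=1$.
\end{proof}

\subsection{Proofs of the main results}
We first prove Theorem \ref{thm:B}.
Let $\rho$ be a point of the closed orbit over $x$.
Its stabilizer $S=S_x$ is reductive, and we assume that $S^\circ$ is a torus.
Then $\Gs_\rho$ is conjugate to a subalgebra of $\Gt$.
Since $R^{\rm az}$ is $G$-stable, Proposition \ref{prop:B} shows that $\rho\in R^{\rm az}$.

\begin{lemma}\label{lem:S}
The action of $S$ on $B_\rho$ is induced by a representation of $S$ on $W_\rho$ which is isomorphic to $E|_S$.
\end{lemma}
\begin{proof}
Every $s\in S$ is semisimple, because some power of $s$ lies in the torus $S^\circ$.
Let $C_s$ be the center of $Z_G(s)$.
Since $\rho\in Z_G(s)^{2g}$, we have $s\in C_s\subset S$.
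Conjugate $s$ into $T$ and apply Proposition \ref{prop:char}.
We obtain a lift $\sigma_s:C_s\to GL(W_\rho)$ of the action on $B_\rho$ which is isomorphic to $E|_{C_s}$.
It takes values in $SL(W_\rho)$, because $G$ has no non-trivial characters.

We have $C_s^\circ\subset S^\circ$.
So by Lemma \ref{lem:C} (i) the class of every $s$ in $S/S^\circ$ has order prime to $\ell$.
Hence $|S/S^\circ|$ is prime to $d$.

Let $\hat S$ be the pull-back of $SL(W_\rho)\to PGL(W_\rho)$ to $S$.
It is a central extension of $S$ by a cyclic group of order $d$.
Choose $s$ generating a Zariski dense subgroup of $S^\circ$.
Then $S^\circ\subset C_s$, and $\sigma_s$ splits the extension over $S^\circ$.
Thus $\hat S^\circ\cong S^\circ$, and $\hat S/\hat S^\circ$ is a central extension of $S/S^\circ$ by a group of order $d$.
It splits, since the orders are coprime.
We obtain a lift $\sigma:S\to SL(W_\rho)$.

For any $s\in S$ the lifts $\sigma|_{C_s}$ and $\sigma_s$ differ by a character of $C_s$ of order dividing $d$.
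This character is trivial by Lemma \ref{lem:C} (i).
Hence $\tr\sigma(s)=\tr(s|E)$ for all $s\in S$, and the lemma follows.
\end{proof}

The remaining step is a standard argument in invariant theory (compare \cite{LBP}).
The closed $G$-stable sets $G\rho$ and $R\setminus R^{\rm az}$ are disjoint.
So there is $f\in\BC[X]$ which vanishes on the second and satisfies $f(x)\ne0$.
After inverting $f$ we may assume that $B$ is an Azumaya algebra of degree $d$.

Let $I$ be the ideal of $G\rho$.
Since $G$ is reductive, the map
\[
A=B^G\to(B/IB)^G=(B_\rho)^S
\]
is surjective.
Let $b$ be an element of its kernel.
The non-leading coefficients of the reduced characteristic polynomial of $b$ are $G$-invariant and vanish at $\rho$, so they lie in $\Gm_x$.
By the Cayley-Hamilton theorem $b^d\in\Gm_xA$.
Hence the kernel of $A_x\to(B_\rho)^S$ is a nil ideal.
By Lemma \ref{lem:S} we have $(B_\rho)^S\cong\End_S(E)$, which is semisimple.
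This proves Theorem \ref{thm:B}.

\medskip
We turn to Theorem \ref{thm:A}.
Let $x$ be good, and let $\rho$ lie in the closed orbit over $x$.
By Luna's slice theorem $R\to X$ is a principal $G/Z$-bundle near $x$.
Since $Z$ acts trivially on $B$, we get $A_x=B_\rho\cong\Mat_d(\BC)$ from Propositions \ref{prop:B} and \ref{prop:char}.
This is the result of \cite{GJS}.

In particular the $\BC[X]$-module $A$ has generic rank $d^2$.
As $X$ is integral, $A$ is locally free at any point $x$ with $\dim A_x=d^2$.
It follows that the Azumaya locus is open.
Let $R'\subset R$ be the inverse image of its complement, which is a closed set.

Now assume that $x$ is not good, and let $\rho$ lie in the closed orbit over $x$.
The reductive group $S_x\ne Z$ contains a semisimple element $s\notin Z$.
After conjugation we may assume that $s\in T$.
Set $H=Z_G(s)$, and let $Y$ be an irreducible component of $R\cap H^{2g}$ containing $\rho$.

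Let $\rho'\in Y\cap R^{\rm az}$, with image $x'\in X$.
Then $W_{\rho'}$ is an $A_{x'}$-module of dimension $d$.
The action of $A=B^G$ on it commutes with the operator by which $s$ acts in Proposition \ref{prop:char} (ii).
This operator is not a scalar, by Lemma \ref{lem:E} (ii).
Hence $A_{x'}$ is not isomorphic to $\Mat_d(\BC)$, that is, $\rho'\in R'$.

By Proposition \ref{prop:char} (i) the set $Y\cap R^{\rm az}$ is dense in $Y$.
Therefore $Y\subset R'$, and in particular $\rho\in R'$.
This finishes the proof of Theorem \ref{thm:A}.

\subsection{Two special cases}\label{subsec:ex}
A point $x$ corresponds to an irreducible local system exactly when $S_x$ is finite.

\begin{corollary}
Assume that $S_x$ is finite.
For an irreducible representation $L$ of $S_x$ set
\[
d_L=\frac1{|S_x|}\sum_{s\in S_x}\tr(s^{-1}|L)\,\ell^{(g-1)\dim Z_G(s)}.
\]
Then the simple $A_x$-modules are indexed by those $L$ with $d_L\ne0$, and the module attached to $L$ has dimension $d_L$.
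\end{corollary}
\begin{proof}
Let $s\in S_x$.
The center of $Z_G(s)$ is contained in $S_x$, so it is finite.
Conjugate $s$ into $T$ and use the notation of Section \ref{subsec:cent}.
By Lemma \ref{lem:C} only the unique $t\in C$ with $t^\ell=s$ contributes to $\Theta(s)$.
For this $t$ we have
\[
\chi(t)=\ell^{\dim H}\prod_{\alpha\in\Delta\setminus\Delta_H}\frac{1-s^\alpha}{1-t^\alpha}.
\]
The multisets $\{s^\alpha\}$ and $\{t^\alpha\}$ are Galois conjugate, and we check that they are equal.
Since $H$ is semisimple, the order $n$ of $s$ in $G/Z$ is 1 or a coefficient of the highest root, so $n\leqq6$.
If $n\ne5$, the Galois group acts by the identity or by inversion, and the multisets are stable under inversion.
If $n=5$, then $G$ is of type $E_8$, and each primitive fifth root of 1 occurs 50 times.
Hence $\Theta(s)=\ell^{(g-1)\dim H}$, and Theorem \ref{thm:B} gives the assertion.
\end{proof}

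For example, take $G=Sp_4$ and a local system with Zariski dense monodromy in $SL_2\times SL_2$.
It is irreducible, and there are two simple modules over it, of dimensions $(\ell^{10(g-1)}\pm\ell^{6(g-1)})/2$.

\begin{corollary}
Let $G=SL_n$, and let $x$ be the direct sum of $k$ pairwise non-isomorphic irreducible local systems of ranks $n_1,\dots,n_k$.
Write
\[
\prod_{i\ne j}\bigl(1+z_i/z_j+\cdots+(z_i/z_j)^{\ell-1}\bigr)^{(g-1)n_in_j}=\sum_{\eta\in\BZ^k}c_\eta z^\eta.
\]
Then the simple $A_x$-modules are indexed by the $\nu\in\BZ^k$ such that $\sum_i\nu_i=0$ and
\[
\ell\sum_{i\in J}\nu_i\leqq(\ell-1)(g-1)\sum_{i\in J,\ j\notin J}n_in_j\qquad(J\subset\{1,\dots,k\}).
\]
The module attached to $\nu$ has dimension $\ell^{e}c_{\ell\nu}$, where
\[
e=(g-1)\Bigl(\sum_in_i^2-1\Bigr)+k-1.
\]
\end{corollary}
\begin{proof}
The group $S_x$ is the center $C$ of the block diagonal Levi subgroup $H$, and $\dim H=\sum_in_i^2-1$.
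The characters of $C/Z$ are the $z^\nu$ with $\sum_i\nu_i=0$, where $z_i$ is the eigenvalue on the $i$-th block.
On $C$ we have $\chi^{g-1}=\ell^{(g-1)\dim H}\sum_\eta c_\eta z^\eta$.
By Lemma \ref{lem:C} (ii), for $s\in C$ the sum \eqref{eq:Theta} may be restricted to a coset of the group $C[\ell]\cong(C/Z)[\ell]$, which has order $\ell^{k-1}$.
Hence $z^\nu$ has multiplicity $\ell^ec_{\ell\nu}$ in $E$.

We have $c_\eta\ne0$ if and only if $\eta$ is the net outflow of an integral flow on the complete directed graph with capacities $(\ell-1)(g-1)n_in_j$.
By the max-flow min-cut theorem, for $\eta=\ell\nu$ this amounts to the stated inequalities.
\end{proof}

For $G=SL_3$, $g=2$ and $(n_1,n_2)=(1,2)$ we find three simple modules.
One has dimension $\ell^6(2\ell^2+1)/3$, and the other two have dimension $\ell^6(\ell^2-1)/6$.

\begin{remark}\label{rem:rank1}
{\rm
The assumption $r\geqq2$ entered only through Lemma \ref{lem:E} (ii), which is not needed for Theorem \ref{thm:B}.
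For $SL_2$ and a diagonal non-central local system, that theorem gives one simple module if $g=2$ and at least three if $g\geqq3$.
In \cite[Theorem 1.1]{KK} the Kauffman bracket skein algebra is stated to be Azumaya at such points for every $g\geqq2$.
Under the natural map from the skein algebra to $A$, our result agrees with this for $g=2$ but not for $g\geqq3$.
No result of \cite{KK} is used here.
The reader may compare \eqref{eq:Theta} with the graded Verlinde formula of \cite{BCGP}, of which it is a higher rank analogue.
For $g\geqq3$ the state spaces of \cite{BCGP} are non-zero in more than one degree, and the action of links preserves the degree.
}
\end{remark}

\end{document}
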